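# A Short Proof of the Single Orbit Property for Sparse Invariant Codes

Claude

*Autonomous unpublished manuscript*

## Abstract

Grigorescu, Kaufman and Sudan proved that, for prime $n$, the dual of a sparse affine-invariant binary code of length $2^n$ is spanned by the affine images of one word of bounded weight. Such codes are therefore locally testable. Their proof, like its extension to all $n$ by Kaufman and Lovett, counts low-weight dual words by means of a deep character sum estimate.

We give an elementary proof, valid for all $n$, that writes the generating word as a product of simple factors. Beyond basic facts about finite fields it uses only the Schwartz–Zippel lemma. We also reprove the companion theorem on cyclic codes of Mersenne prime length without character sums. That proof uses the Balog–Szemerédi–Gowers theorem and the Plünnecke–Ruzsa inequality.

## 1 Introduction

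A linear code has a *single local orbit* if it is spanned by the images of one low-weight word under a group of symmetries. Kaufman and Sudan [11] showed that a code is locally testable whenever its dual has this property under the affine group. Grigorescu, Kaufman and Sudan [8] established the property for the dual of every *sparse* affine-invariant binary code of length $N=2^n$ with $n$ prime. Here sparse means that the number of codewords is polynomial in $N$. They also proved a cyclic analogue when $N-1$ is prime.

The argument of [8] has three stages. It bounds the bias of the codewords by adapting an exponential sum estimate of Bourgain [4] to characteristic two. It then estimates the number of dual words of a given weight through the MacWilliams identities. Finally, it compares this number with the corresponding numbers for slightly larger codes.

Kaufman and Lovett [10] removed the primality of $n$ and treated all prime alphabets, using a new extension of the Weil bound and a Fourier-analytic count. Ben-Sasson, Ron-Zewi and Sudan [2] reached all finite alphabets with further tools from additive combinatorics. Explicit generators are known in special cases, such as extended double-error-correcting BCH codes [7]; see also the discussion in [3].

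We replace the bias estimate and the weight counts by an identity. Let $d$ be an exponent with few ones in binary. In characteristic two, the $d$-th power of a short sum is again a short sum, so
$$\Big(\sum_l x_l^{d}\Big)^{d}$$
can be read in two ways. It is the $d$-th power of one field element, and on expansion it is a sum of boundedly many $d$-th powers. Equating the two readings gives a local parity check satisfied by the monomial $x^d$. The monomial $x^e$ satisfies the same check exactly when
$$\Big(\sum_l x_l^{e}\Big)^{d}=\Big(\sum_l x_l^{d}\Big)^{e}.$$
For random $x_l$ this fails at all the exponents $e$ that we need to exclude. The generator is a product of such checks. We have not found this construction in earlier work.

The surrounding ideas are known. The description of affine-invariant codes by sets of exponents is due to Kasami, Lin and Peterson [9]. The reduction to exponents of small binary weight, and the rotation of bits to lower a degree, appear in [8]. Combining checks for separate exponents into one check is an idea from [1, 2]. Our argument for the cyclic case adapts the sum-product method of Bourgain, Katz and Tao [5], in the form presented by Green [6]. We prove everything we need from these sources, except for the two general sumset theorems stated in Appendix A.

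We treat only binary codes, as in [8]. For codes with $N^t$ words our weight bound is $2^{O(t\log^3 t)}$, whereas the query complexity obtained in [10] is polynomial in $t$.

## 2 Definitions and main results

Throughout, $N=2^n$, $\mathbb F$ is the field with $N$ elements, and $\omega$ generates $\mathbb F^*$. A *word* is a function from $\mathbb F$, or from $\mathbb F^*$, to $\mathbb F_2$. Its weight $\mathrm{wt}(w)$ is the size of its support. A *code* is an $\mathbb F_2$-linear space of words, and $\mathcal C^\perp$ is its dual under the pairing $\sum_x w(x)c(x)$.

### 2.1 Invariance and single orbits

A code on $\mathbb F$ is *affine-invariant* if it is preserved by all substitutions $x\mapsto ax+b$ with $a\ne0$. A code on $\mathbb F^*$ is *cyclic* if it is preserved by all substitutions $x\mapsto ax$ with $a\neq 0$. These substitutions form the *affine group* and the *cyclic group*. A code has the *$k$-single orbit property* under a group $G$ if it is the span of $\{w\circ\pi:\pi\in G\}$ for some word $w$ of weight at most $k$.

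### 2.2 Main results

The first theorem is the main theorem of [8], Theorem 4 there, without the assumption that $n$ is prime. The second is Theorem 5 of [8].

**Theorem 1 (Affine-invariant codes)** *For every $t>0$ there is a $k$ such that, for all $n$, the dual of any affine-invariant code on $\mathbb F$ with at most $N^t$ words has the $k$-single orbit property under the affine group.*

**Theorem 2 (Cyclic codes)** *For every $t>0$ there is a $k$ such that, whenever $N-1$ is prime, the dual of any cyclic code on $\mathbb F^*$ with at most $N^t$ words has the $k$-single orbit property under the cyclic group.*

### 2.3 Implications for testing and BCH codes

By [11], the codes in Theorem 1 are testable with $k$ queries, and a word at relative distance $\delta$ from the code is rejected with probability $\Omega(\delta/k^2)$.

The dual of an extended BCH code of fixed designed distance is sparse and affine-invariant, so Theorem 1 gives the BCH code a generator of bounded weight. For large $n$, our proof gives a formula for that generator in terms of a bounded number of random field elements. The formula succeeds with probability $1-2^{-\Omega(n)}$.

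## 3 Overview of techniques

**Exponents.** An *exponent* is an integer $0\le d\le N-1$, regarded as a string of $n$ bits. Write $|d|$ for its number of ones. Write $e\preceq d$ if $d$ has a one wherever $e$ does, and $e\sim d$ if $e$ is a cyclic rotation of $d$. Rotating $d$ by one place squares the function $x^d$ on $\mathbb F$. We use the convention $0^0=1$.

**The ring of words.** Let $[x]$ be the word with support $\{x\}$. The rule $[x][y]=[xy]$ makes the words a commutative $\mathbb F_2$-algebra, in which the words on $\mathbb F^*$ form a subalgebra. For each exponent $e$, the map
$$w\longmapsto \hat w(e)=\sum_x w(x)\,x^e$$
is a ring homomorphism to $\mathbb F$. If $e\sim d$, then $\hat w(e)$ and $\hat w(d)$ vanish together.

Weight is submultiplicative, and squaring does not increase it, because $(\sum [x_l])^2=\sum[x_l^2]$. Hence
$$\mathrm{wt}(u^d)\le \mathrm{wt}(u)^{|d|}. \tag{1}$$

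If weight is no concern, zeros can be prescribed freely. Let $E$ be a rotation-closed set of nonzero exponents. The polynomial $g(X)=\prod_{d\in E}(X-\omega^d)$ has coefficients in $\mathbb F_2$, since its roots are permuted by squaring. The word $v_E=g([\omega])$ has $\hat v_E(e)=g(\omega^e)$. So for nonzero exponents $e$,
$$\hat v_E(e)=0\iff e\in E. \tag{2}$$

**Codes as sets of exponents.** Let $D(\mathcal C)$ be the set of exponents $d$ for which the function $x^d$ lies in the $\mathbb F$-span of $\mathcal C$. For codes on $\mathbb F^*$ we use only nonzero exponents. The next two lemmas, proved in Section 4, turn our problem into one about the zeros of $\hat w$.

**Lemma 3** *Let $\mathcal C$ be affine-invariant or cyclic, and let $D=D(\mathcal C)$. Then $D$ is closed under rotation, $|D|=\log_2|\mathcal C|$, and $w\in\mathcal C^\perp$ if and only if $\hat w$ vanishes on $D$. In the affine-invariant case, $e\preceq d\in D$ implies $e\in D$.*

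Given $t$, let $r=r(t)\ge2$ be the least integer such that $2^{\rho-1}>t\rho$ for all integers $\rho\ge r$.

**Lemma 4** *Let $\mathcal C\neq\{0\}$ be affine-invariant with at most $N^t$ words, and let $D=D(\mathcal C)$.*

1. *Every $d\in D$ has $|d|<r$, and $D$ has at most $tr$ odd elements.*
2. *Suppose that $\hat w$ vanishes on $D$, but at no exponent $e\notin D$ with $|e|\le r$. Then the affine orbit of $w$ spans $\mathcal C^\perp$.*

**The construction.** For a word $u$ and a nonzero exponent $d$, put
$$u_d=u^d+[\hat u(d)].$$
This word has small weight when $\mathrm{wt}(u)$ and $|d|$ are small, and
$$\hat u_d(e)=\hat u(e)^d+\hat u(d)^e . \tag{3}$$
The right side is zero at $e=d$. The next lemma provides a word $u$ for which there are no unwanted zeros. It is proved in Section 5.1.

**Lemma 5** *If $r^2n^{2r}<2^{n/r^2}$, there is a word $u$ of weight at most $r$ such that $\hat u(e)^d\ne\hat u(d)^e$ for all nonzero exponents $d\not\sim e$ with $|d|,|e|\le r$.*

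Cyclic codes may involve exponents of large binary weight. For them we use the following lemma instead. It is proved in Appendix A and plays no part in Theorem 1.

**Lemma 6** *There is an absolute constant $\epsilon>0$ such that the following holds whenever $N-1$ is a sufficiently large prime. If $1\le e\le N-2$ is not a power of two, then at most $N^{1-\epsilon}$ elements $a\in\mathbb F\setminus\mathbb F_2$ satisfy $(1+a)^e=1+a^e$.*

## 4 Representing invariant codes by sets of exponents

**Proof of Lemma 3:** Let $V$ be the $\mathbb F$-span of $\mathcal C$. It has dimension $\log_2|\mathcal C|$, because the rank of a matrix does not change under field extension. It inherits the invariance of $\mathcal C$, and it is closed under pointwise squaring.

Write $f\in V$ as $\sum_d c_dx^d$. We claim that each term lies in $V$. For $d\neq0$, the function $\sum_{a\in\mathbb F^*}a^{-d}f(ax)\in V$ equals $c_dx^d$, with one exception. In the affine case with $d=N-1$, it equals $c_0+c_{N-1}x^{N-1}$. If $c_{N-1}=0$, this causes no difficulty. Otherwise $\sum_{b\in\mathbb F}f(x+b)$ is the nonzero constant $c_{N-1}$, so $V$ contains the constants, and again both terms lie in $V$.

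Thus the monomials $x^d$ with $d\in D$ form a basis of $V$. This gives the size of $D$ and the description of $\mathcal C^\perp$. Closure of $V$ under squaring gives closure of $D$ under rotation. The last assertion follows from the claim, applied to $(x+1)^d=\sum_{e\preceq d}x^e$. ∎

**Proof of Lemma 4:** (1) Let $\rho=\max_{d\in D}|d|$, which we may assume is positive, and let $s$ be the number of odd elements of $D$. By rotation, each of the $n$ positions holds a one in exactly $s$ elements of $D$. Therefore
$$sn=\sum_{d\in D}|d|\le \rho\, tn.$$
Some odd $d\in D$ has $|d|=\rho$, and the $2^{\rho-1}$ odd exponents $e\preceq d$ all lie in $D$. Hence $2^{\rho-1}\le s\le t\rho$, which gives $\rho<r$ and $s\le tr$.

(2) Let $\mathcal C'$ be the dual of the span of the orbit of $w$. It is affine-invariant and contains $\mathcal C$, and $\hat w$ vanishes on $D(\mathcal C')$. Suppose $\mathcal C'\ne\mathcal C$, and choose $e\in D(\mathcal C')\setminus D$ with $|e|$ least. Since $0\in D$, we have $e\neq0$. Deleting a one from $e$ gives an element of $D$, so $|e|\le r$ by part 1. But $\hat w(e)=0$, contrary to the hypothesis. ∎

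## 5 Proofs of the main theorems

### 5.1 The affine-invariant case

**Proof of Lemma 5:** Fix a pair $d,e$ as in the statement, and put $P(u)=\hat u(e)^d+\hat u(d)^e$.

*First, $P$ is nonzero on some word of weight at most $r$.* By (2) there is a word with $\hat u(d)=0\ne\hat u(e)$, so $P$ is not identically zero. Each $\hat u(e)^{2^i}$ and each $\hat u(d)^{2^j}$ is a linear form in the bits $u(x)$. So $P$ is given by a multilinear polynomial of degree at most $r$ in these bits. Choose a monomial of least degree with nonzero coefficient, set its variables to $1$, and set all others to $0$. The resulting word has weight at most $r$, and $P$ is nonzero on it.

*Second, $P$ is nonzero on almost all words $u=[x_1]+\dots+[x_r]$.* Let $I$ and $J$ be the sets of positions of the ones in $d$ and $e$. For any $c\geq0$,
$$P(u)^{2^c}=\prod_{i\in I}\sum_{l=1}^r\prod_{j\in J}x_l^{2^{i+j+c}}+\prod_{j\in J}\sum_{l=1}^r\prod_{i\in I}x_l^{2^{i+j+c}}.$$
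Since $x^{2^n}=x$ on $\mathbb F$, we may reduce each $i+j+c$ modulo $n$. The sums $i+j$ occupy at most $r^2$ points on a cycle of length $n$, so they leave a gap of length at least $n/r^2$. We can therefore choose $c$ so that all the reduced values lie in $[0,\,n-n/r^2]$. The right side is then a polynomial in $x_1,\dots,x_r$ of total degree at most $r^2N2^{-n/r^2}$.

This polynomial is nonzero by the first step. (A word of smaller weight can be padded with $x_l=0$, which changes neither $\hat u(d)$ nor $\hat u(e)$.) By the Schwartz–Zippel lemma [13], a nonzero polynomial of total degree $\Delta$ vanishes on at most a $\Delta/N$ fraction of $\mathbb F^r$. So for uniform $x_1,\dots,x_r$,
$$\Pr[P(u)=0]\le r^22^{-n/r^2}.$$
There are at most $n^{2r}$ pairs $d,e$, and a union bound completes the proof. ∎

**Proof of Theorem 1:** If $\mathcal C=\{0\}$, the word $[1]$ generates the dual. Otherwise let $D=D(\mathcal C)$, and note that $0\in D$. Suppose first that $r^2n^{2r}<2^{n/r^2}$. Take $u$ from Lemma 5 and define
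$$v=\prod_{d\in D,\ d\text{ odd}}\big(u^d+[\hat u(d)]\big).$$
By (3),
$$\hat v(e)=\prod_{d\in D,\ d\text{ odd}}\big(\hat u(e)^d+\hat u(d)^e\big).$$
This vanishes at every odd $e\in D$, and hence, by rotation, at every nonzero $e\in D$. If $e\notin D$ and $|e|\le r$, then $e$ is not a rotation of any $d\in D$. By Lemma 4(1) and Lemma 5, no factor vanishes at such an $e$.

Let $w$ be whichever of $v$ and $v+[0]$ has even weight. Then $\hat w(0)=0$, and $\hat w(e)=\hat v(e)$ for $e\ne0$. By Lemma 4(2), the orbit of $w$ spans $\mathcal C^\perp$. By (1) and Lemma 4(1),
$$\mathrm{wt}(w)\le (r^{r-1}+1)^{tr}+1.$$

The assumed inequality fails only for $n\le n_0$, where $n_0=O(r^3\log r)$. For these $n$, take $v=v_{D\setminus\{0\}}$ from (2) and adjust the parity in the same way. The resulting generator has weight at most $2^{n_0}$. ∎

For $t\ge2$ we have $r=O(\log t)$, which gives the bound $k=2^{O(t\log^3t)}$ stated in the introduction.

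### 5.2 The cyclic case

**Proof of Theorem 2:** Let $D=D(\mathcal C)$, and read exponents modulo the prime $N-1$. It suffices to find a word $w$ on $\mathbb F^*$ of bounded weight such that the zero set of $\hat w$ is exactly $D$. Indeed, the dual $\mathcal C'$ of the span of its orbit then contains $\mathcal C$ and has $D(\mathcal C')\subseteq D$, so $\mathcal C'=\mathcal C$ by Lemma 3. For bounded $N$ we can take $w=v_D$, so assume that $N$ is large.

We first treat the rotation class of $1$, which consists of the powers of two. Call the other exponents in $\{1,\dots,N-2\}$ *unwanted*. Fix an odd integer $m\ge2/\epsilon$, and choose $a_1,\dots,a_m\in\mathbb F\setminus\mathbb F_2$ independently and uniformly. For an unwanted $e$, Lemma 6 shows that the quantities $1+a_j^e+(1+a_j)^e$ all vanish with probability at most $(2N^{-\epsilon})^m<1/N$. So we can fix the $a_j$ so that this happens for no unwanted $e$.

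Now choose $\lambda_1,\dots,\lambda_m\in\mathbb F^*$ independently and uniformly, and put
$$h=\sum_{j=1}^m[\lambda_j]\big([1]+[a_j]+[1+a_j]\big).$$
Then
$$\hat h(e)=\sum_{j=1}^m\lambda_j^e\big(1+a_j^e+(1+a_j)^e\big).$$
For an unwanted $e$, each $\lambda_j^e$ is uniform in $\mathbb F^*$, so $\hat h(e)=0$ with probability at most $1/(N-1)$. There are fewer than $N-1$ unwanted exponents, so for some choice $\hat h$ vanishes at none of them. Also $\hat h(N-1)=1$, since $3m$ is odd. The zeros of $\hat h$ are therefore exactly the powers of two.

For $d\ne N-1$, set $h_d=\sum_xh(x)[x^{1/d}]$. Then $\hat h_d(e)=\hat h(e/d)$, which vanishes exactly when $e\sim d$. Set $h_{N-1}=[1]+[\omega]$, so that $\hat h_{N-1}$ vanishes only at $N-1$.

Let $w$ be the product of the words $h_d$, with one $d$ from each rotation class in $D$. The zero set of $\hat w$ is $D$. Every class other than $\{N-1\}$ has $n$ elements, and $|D|\le tn$. Hence $\mathrm{wt}(w)\le2(3m)^t$. ∎

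## A The additive combinatorics for the cyclic case

We use two standard facts about nonempty finite subsets of an abelian group.

**Balog–Szemerédi–Gowers** ([14, §2.5], [6, §2]). *Let $K\ge2$. If $\gamma_1+\gamma_2=\gamma_3+\gamma_4$ has at least $|\Gamma|^3/K$ solutions in $\Gamma$, then some $A\subseteq\Gamma$ has $|A|\ge K^{-O(1)}|\Gamma|$ and $|A+A|\le K^{O(1)}|A|$.*

**Plünnecke–Ruzsa** ([12]). *For sets $X,Y_1,\dots,Y_h$,*
$$|X|^{h-1}\,|Y_1+\dots+Y_h|\le\prod_{i=1}^h|X+Y_i|. \tag{4}$$

All implied constants in this appendix are absolute. As in [6, §3], we study the elements $\xi$ for which $A+\xi A$ is small. Here they lie in the ring $\mathbb F\times\mathbb F$, and they will yield the graph of a field automorphism.

**Proof of Lemma 6:** Let $1\le e\le N-2$ and $K=N^\epsilon$, and suppose that $(1+a)^e=1+a^e$ has more than $N/K$ solutions $a\in\mathbb F\setminus\mathbb F_2$. We show that $e$ is a power of two, provided that $\epsilon$ is small and $N$ is large.

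*A set with small doubling.* Consider the multiplicative group $\Gamma=\{(x,x^e):x\in\mathbb F^*\}$ in the ring $\mathbb F\times\mathbb F$. Since $N-1$ is prime, distinct elements of $\Gamma$ differ in both coordinates, so their sum is a unit. For each solution $a$ and each $x\neq0$, the sum $(x,x^e)+(ax,a^ex^e)$ lies in $\Gamma$. Thus at least $|\Gamma|^2/K$ pairs from $\Gamma$ have their sum in $\Gamma$. By Cauchy–Schwarz there are at least $|\Gamma|^3/K^2$ additive quadruples. So there is a set $A\subseteq\Gamma$ with
$$|A|\ge N/K^{O(1)},\qquad |A+A|\le K^{O(1)}|A|.$$

For $\xi\in\mathbb F\times\mathbb F$, put $\|\xi\|=|A+\xi A|/|A|$. Then $\|0\|=1$ and $\|1\|\le K^{O(1)}$, and
$$\|\xi+\eta\|\le\|1\|\,\|\xi\|\,\|\eta\|,\qquad \|\xi\eta\|\le\|\xi\|\,\|\eta\|,\qquad\|\xi^{-1}\|=\|\xi\|, \tag{5}$$
where $\xi$ is a unit in the last two rules. The first rule is (4) with $X=A$ and summands $A,\xi A,\eta A$. The second is (4) with $X=\xi A$ and summands $A,\xi\eta A$. The third follows by multiplying $A+\xi^{-1}A$ by $\xi$. On the other hand,
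$$\|(0,\beta)\|=|A|\qquad\text{for }\beta\ne0, \tag{6}$$
because $(x,\,x^e+\beta y^e)$ determines both $x$ and $y$.

*Many elements of small norm.* Let
$$S=\{\gamma\in\Gamma:|A\cap\gamma A|\ge|A|^2/(2N)\}.$$
Since $\sum_{\gamma\in\Gamma}|A\cap\gamma A|=|A|^2$, we have $|S|\ge|A|/2>\sqrt N$. For $\gamma\in S$, apply (4) with $X=A\cap\gamma A$ and summands $A,\gamma A$. This gives $|X|\,|A+\gamma A|\le|A+A|^2$, and so $\|\gamma\|\le K^{O(1)}$.

Fix $z\in\mathbb F$. As $|S|^2>N$, two distinct pairs $(\gamma_1,\gamma_3)$ and $(\gamma_2,\gamma_4)$ from $S$ have first coordinates satisfying $x_1+zx_3=x_2+zx_4$. Necessarily $\gamma_3\ne\gamma_4$. The element
$$q(z)=\frac{\gamma_1+\gamma_2}{\gamma_3+\gamma_4}$$
has first coordinate $z$, and we write it as $(z,\psi(z))$. It is zero or a unit, and (5) gives $\|q(z)\|\le K^{O(1)}$.

*An automorphism.* For $y,z\in\mathbb F$ and $(x,x^e)\in S$, consider the elements
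$$q(y)+q(z)+q(y+z),\qquad q(y)q(z)+q(yz),\qquad q(x)+(x,x^e).$$
Each has first coordinate zero. By (5), each has norm at most $K^{O(1)}$, which is less than $|A|$ when $\epsilon$ is small enough. By (6), all three are zero.

Thus $\psi$ is additive and multiplicative, and $\psi(x)=x^e\neq0$ whenever $(x,x^e)\in S$. It follows that $\psi$ is an automorphism of $\mathbb F$, say $\psi(z)=z^{2^i}$ with $0\le i<n$. Choose $(x,x^e)\in S$ with $x\ne1$. Then $x$ has order $N-1$, and $x^e=x^{2^i}$ forces $e=2^i$. ∎
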